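# Interrupted coarsening with many components and conservation laws: the dispersion relation of mesa patterns and a wavelength set by system size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weak source terms can interrupt coarsening in nearly mass-conserving reaction–diffusion systems. The existing theory of this effect is asymptotic, treats two components, and locates the threshold from the competition of neighboring domains. We prove a dispersion relation for one-dimensional mesa patterns with any number of components and conservation laws. It is a quadratic equation whose coefficients are computed from a single interface. It contains the known growth rates as its nearest-neighbor case and holds with explicit error bounds. For one conservation law, the critical source strength is the sum of the competition and coalescence thresholds, rather than the larger of the two. For several conservation laws, a new interface invariant $\kappa$ appears. If $\kappa<0$, no sufficiently weak source stabilizes a long-wavelength mesa pattern on the infinite line. In a finite system, the shortest stable wavelength then grows as the square root of the system size. A three-component model realizes this behavior.

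## I. Introduction

Pattern-forming proteins typically switch between states much faster than they are made or degraded. They are therefore modeled by reaction–diffusion systems whose conservation laws are only weakly broken. With two components and strict conservation, neighboring domains compete for mass and the pattern coarsens. Source terms of small strength $\varepsilon$ can halt this process [1].

Weyer, Brauns and Frey [2] made this picture quantitative by formal singular perturbation theory. For patterns of high-density plateaus (mesas), they found the growth rates

$$\sigma_\pm\approx\frac{\sigma_R^\pm}{\sigma_D^\pm+\sigma_R^\pm}\left(\sigma_D^\pm-\varepsilon\sigma_S^\pm\right)\tag{1}$$

for competition ($+$) and coalescence ($-$) of neighbors. Here $\sigma_D$, $\sigma_R$ and $\varepsilon\sigma_S$ are the rates of diffusive transport, reactive conversion and stabilization by the sources. They placed the arrest of coarsening where the more unstable of these two modes becomes stable. Systems with more components and several conservation laws were left as an open problem.

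The closest other work also concerns two components. Kolokolnikov, Erneux and Wei [3] analyzed Brusselator mesas. McKay and Kolokolnikov [4] formally derived the multi-mesa eigenvalues for general kinetics when one species diffuses very fast. Their results already show that long waves can be the most unstable, as noted in Ref. [2]. Rigorous results exist for conserved single layers [5] and for multiple layers at infinite diffusivity [6]. Beyond two components, arrested coarsening has been studied in a three-component model [7] and in chemically active mixtures [8], and competition between peaks in a model with several conserved pools [9]. There are also general spectral theories for periodic pulses [10,11].

Here we replace Eq. (1) by a theorem for $n$ components, $k$ conservation laws and general Bloch modes. The extension changes the conclusions. Stability against neighbors does not imply stability, and for $k\ge2$ the source strength need not control the shortest stable wavelength. Our method combines Lyapunov–Schmidt reduction with tail estimates in the manner of Refs. [10,12]. As in Ref. [2], we expand around the exact translation mode.

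Section II defines the models, and Sec. III constructs their stationary patterns. Section IV gives the dispersion relation. Section V derives the thresholds and treats an example, and Sec. VI discusses the scope of the results. The main text states and interprets the results, and the appendices contain the proofs.

## II. Models

Consider $n$ densities $U(x,t)$ with

$$\partial_tU=D\,\partial_x^2U+F(U)+\varepsilon S(U),\tag{2}$$

where $D$ is invertible, $F$ and $S$ are smooth, and $\varepsilon\ge0$. The reactions obey $k$ conservation laws: $\mathsf CF\equiv0$ for a $k\times n$ matrix $\mathsf C$ of rank $k$. The conserved densities are $\rho=\mathsf CU$, and their mass-redistribution potentials are $\eta=\mathsf CDU$.

Complete $\mathsf C$ to an invertible matrix $\mathsf T$ with last rows $\mathsf C$, and set $V=(w,\eta)=\mathsf TDU$. Equation (2) becomes

$$M\partial_tV=\partial_x^2V+\binom{g(V)}{0}+\varepsilon\binom{r(V)}{s(V)},\qquad \rho=(MV)_\eta .\tag{3}$$

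Subscripts $w$ and $\eta$ on a vector select its first $n-k$ and last $k$ entries. On $g$ they denote derivatives. We allow any constant real matrix $M$. Singular $M$ includes Cahn–Hilliard mixtures with constant mobilities and weak reactions.

The system of Ref. [2] has species $u,v$, conversion term $f$ and sources $s_1,s_2$. With $d=D_u/D_v$, $w=u+v$ and $\eta=v+du$, it reads

$$\begin{aligned}(1+d)\partial_tw-\partial_t\eta&=D_u\partial_x^2w+(1-d)f+\varepsilon(s_1+ds_2),\\ \partial_tw&=D_v\partial_x^2\eta+\varepsilon(s_1+s_2).\end{aligned}\tag{4}$$

Dividing by $D_u$ and $D_v$ gives Eq. (3) with $\rho=w/D_v$.

## III. Stationary patterns

### A. A single interface

At $\varepsilon=0$, a bounded stationary state has constant $\eta=\eta_*$ and solves $w''+g(w,\eta_*)=0$. We assume that this equation has a nondegenerate front.

**(H1)** There are plateau states $V_\pm=(w_\pm,\eta_*)$ with $g(V_\pm)=0$, and $g_w(V_\pm)$ has no eigenvalue in $[0,\infty)$.

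Then $\Omega_\pm=[-g_w(V_\pm)]^{1/2}$ has its spectrum in the open right half-plane. Let $\lambda_\pm>0$ be the smallest real part of its eigenvalues.

**(H2)** A front $V_0=(w_0,\eta_*)$ joins $V_+$ at $x=-\infty$ to $V_-$ at $x=+\infty$. The bounded kernel of $\mathcal L=\partial_x^2+g_w(V_0)$ is spanned by $w_0'$, and the vector $m$ in Eq. (5) is nonzero.

The operator $\mathcal L$ is Fredholm of index zero [13], so its adjoint has a one-dimensional kernel, spanned by a decaying function $\psi$. Place the front at $x=L_+$ and define

$$\begin{gathered}\varphi=-V_0',\qquad \mu=g_\eta(V_0)^{\mathsf T}\psi,\qquad \gamma=\int\psi\cdot(M\varphi)_w\,dx,\\ m=\int\mu\,dx,\qquad m_1=\int(x-L_+)\,\mu\,dx .\end{gathered}\tag{5}$$

These integrals run over the line, and $m,m_1\in\mathbb R^k$. By the implicit function theorem, fronts persist for $\eta_*$ on a hypersurface $\Sigma\subset\mathbb R^k$ with normal $m$. We keep $\eta_*$ in a compact piece of $\Sigma$ on which (H1) and (H2) hold.

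We write $\rho_0=(MV_0)_\eta$, $\rho_\pm=(MV_\pm)_\eta$, $s_\pm=s(V_\pm)$, $\Delta\rho=\rho_+-\rho_-$ and $\Delta s=s_+-s_-$. The excess production in the interface is

$$s_{\rm int}=\int\left[s(V_0)-s_+1_{x<L_+}-s_-1_{x>L_+}\right]dx .$$

### B. Periodic mesa patterns

A pattern of wavelength $\Lambda=2h$ is obtained by reflecting a no-flux solution on $[0,h]$. The plateaus have half-lengths $L_+$ and $L_-=h-L_+$. We keep $\xi_\pm=L_\pm/h$ bounded away from zero. The small parameter is

$$\delta=\varepsilon+\tau^2,\qquad \tau=\max_\pm e^{-\lambda_\pm L_\pm}.\tag{6}$$

The notation $X=\tilde O(Y)$ means $|X|\le\Lambda^KY$ for some fixed $K$. Throughout, $\Lambda$ is large and $\delta\le\Lambda^{-K_0}$, with $K_0$ fixed and sufficiently large. This includes the threshold regime, where $\delta$ is exponentially small in $\Lambda$.

**Proposition 1.** *For each $(\eta_*,L_+)$, Eq. (3) with $s$ replaced by $s-\bar s$ has a stationary no-flux solution $V=V_0+\tilde O(\delta^{1/2})$ on $[0,h]$. Here $\bar s$ is the mean of $s(V)$. The solution depends continuously on $(\eta_*,L_+)$, and*

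$$h\bar s=L_+s_++L_-s_-+s_{\rm int}+\tilde O(\delta^{1/2}).\tag{7}$$

We call $V$ a *mesa pattern* if $\varepsilon\bar s=0$, so that it solves Eq. (3) itself. By Eq. (7) and a degree argument, mesa patterns exist near every nondegenerate zero of $\xi_+s_++\xi_-s_-$, viewed as a function of $(\xi_+,\eta_*)\in(0,1)\times\Sigma$.

## IV. Growth rates of mass competition

### A. The dispersion relation

A Bloch mode grows as $e^{\sigma t}$ and is multiplied by $e^{iq\Lambda}$ over one period. Set

$$\theta=q\Lambda/2,\qquad z=\sin^2\theta .$$

Neighboring mesas are in antiphase at $z=1$, and long waves have $z\ll1$.

Three sets of coefficients enter. The interaction of the tails across the two plateaus is measured by

$$A_+=-4\,\psi(0)\cdot w_0''(0),\qquad A_-=4\,\psi(h)\cdot w_0''(h).\tag{8}$$

With $\langle G\rangle=-\iint\mu(x)\cdot\rho_0'(y)\,G(x,y)\,dx\,dy$, the resistances to interface motion are

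$$\begin{aligned}R_+&=\gamma+\langle h-\max(x,y)\rangle,& R_-&=\gamma+\langle\min(x,y)\rangle,\\ \hat R_+&=\gamma-\langle\max(x-y,0)\rangle,& \hat R_-&=\gamma-\langle\max(y-x,0)\rangle.\end{aligned}\tag{9}$$

The sources enter through

$$\begin{aligned}S_+&=-(L_-m-m_1)\cdot s_+,& S_-&=(L_+m+m_1)\cdot s_-,\\ \hat S_+&=-(L_+m+m_1)\cdot s_+,& \hat S_-&=(L_-m-m_1)\cdot s_-.\end{aligned}\tag{10}$$

The dispersion relation is $\mathcal P=0$, where

$$\boxed{\;\mathcal P(\sigma,z)=\prod_\pm\left(\sigma R_\pm+\varepsilon S_\pm-zA_\pm\right)-(1-z)\prod_\pm\left(\sigma\hat R_\pm-\varepsilon\hat S_\pm\right).\;}\tag{11}$$

**Theorem 1.** *Assume (H1) and (H2), and let $\omega=\delta+|\sigma|$. There is a $K$ such that, for every mesa pattern, the Bloch eigenvalues with $\omega\le\Lambda^{-K}$ are the zeros of a function $\mathcal D(\sigma,z)$. This function is analytic in $\sigma$, is real for real $\sigma$, and satisfies the following bounds.*

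*(a) For any $k$, it is defined for $z>0$, and $\mathcal D-\mathcal P=\tilde O(\omega^{5/2}/z)$ for $z\ge\omega^{1/2}$.*

*(b) For $k=1$ and all $z\in[0,1]$, $\mathcal D-\mathcal P=\tilde O(\omega^{5/2})$. At $\sigma=0$, the difference is $\tilde O(z\delta^{5/2})$.*

The constants are uniform for compact families of nondegenerate fronts and for bounded $M$ and $r,s\in C^2$. The theorem therefore also covers arbitrarily large $D_v$ in Eq. (4).

Write $\mathcal P=P_2\sigma^2+P_1\sigma+P_0$, with

$$\begin{aligned}P_2&=R_+R_--(1-z)\hat R_+\hat R_-,\\ P_1&=\sum_\pm\left[R_\mp(\varepsilon S_\pm-zA_\pm)+(1-z)\,\varepsilon\hat R_\pm\hat S_\mp\right].\end{aligned}\tag{12}$$

**Corollary 1.** *Fix $p$. Suppose that $P_2\ge\Lambda^{-p}$ and, if $k\ge2$, that $z\ge\Lambda^{-p}$. For a suitable $K_1$ and sufficiently large $K_0$, the disk $|\sigma|\le\Lambda^{-K_1}$ contains exactly two eigenvalues. They satisfy*

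$$\sigma_1+\sigma_2=-P_1/P_2+\tilde O(\delta^{3/2}),\qquad \sigma_1\sigma_2=P_0/P_2+\tilde O(\delta^{5/2}),$$

*and $\sigma_1\sigma_2$ has the sign of $\mathcal D(0,z)$.*

We call $\sigma_{1,2}$ the *slow eigenvalues*. They are of size $\tilde O(\delta)$ and agree with the two roots of $\mathcal P$ up to $\tilde O(\delta^{5/4})$.

### B. Competition between nearest neighbors

At $z=1$, Eq. (11) factorizes, and its roots are

$$\sigma_\pm=\frac{A_\pm-\varepsilon S_\pm}{R_\pm}.\tag{13}$$

For large $\Lambda$,

$$R_\pm=\gamma+L_\mp\,m\cdot\Delta\rho+O(1),\qquad S_\pm=\mp L_\mp\,m\cdot s_\pm+O(1).$$

The $O(1)$ terms are due to the finite interface width. Dropping them gives Eq. (1) with

$$\sigma_D^\pm=\frac{A_\pm}{L_\mp\,m\cdot\Delta\rho},\qquad \sigma_R^\pm=\frac{A_\pm}{\gamma},\qquad \sigma_S^\pm=\mp\frac{m\cdot s_\pm}{m\cdot\Delta\rho}.$$

For Eq. (4) one has $\psi=-w_0'$, and these are the rates of Ref. [2] at leading order. Thus the diffusive and reactive timescales add for any number of species, once densities and sources are projected onto $m$. Equation (13) also retains the corrections of relative order $1/\Lambda$ that Eq. (1) omits.

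## V. The threshold of interrupted coarsening

We now fix the model and assume that the sources oppose the growth of a mesa.

**(H3)** $\varepsilon>0$, and the sign of $\psi$ can be chosen so that $m\cdot\Delta\rho>0$ and $m\cdot\Delta s<0$.

Source balance, Eq. (7), then gives

$$S_\pm=h\,\xi_\mp^2\,|m\cdot\Delta s|+O(1).\tag{14}$$

So $R_\pm$ and $S_\pm$ are positive and of order $\Lambda$, while $\hat R_\pm=O(1)$ and $\hat S_\pm=O(\Lambda)$. The nearest-neighbor thresholds are $\varepsilon_\pm=A_\pm/S_\pm$.

Setting $\sigma=0$ in Eq. (11) gives

$$P_0=(1-z)\,\kappa\,\varepsilon^2+z\,S_+S_-\left[\varepsilon(\varepsilon-\varepsilon_+-\varepsilon_-)+z\,\varepsilon_+\varepsilon_-\right],\tag{15}$$

where

$$\kappa=S_+S_--\hat S_+\hat S_-=h\left[(m_1\cdot s_+)(m\cdot s_-)-(m\cdot s_+)(m_1\cdot s_-)\right].$$

Insert $s_+=s_-+\Delta s$ and, from Eq. (7), $hs_-=-L_+\Delta s-s_{\rm int}+\tilde O(\delta^{1/2})$. This yields

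$$\boxed{\;\kappa=(m\cdot\Delta s)(m_1\cdot s_{\rm int})-(m\cdot s_{\rm int})(m_1\cdot\Delta s)+\tilde O(\delta^{1/2}).\;}\tag{16}$$

The leading term is a property of one interface and does not depend on the choice of its reference position. For $k=1$, $\kappa$ vanishes identically.

### A. One conservation law

**Theorem 2.** *Let $k=1$, assume (H1)–(H3), and set*

$$\varepsilon_{\rm stop}=\max(\varepsilon_+,0)+\max(\varepsilon_-,0).\tag{17}$$

*There is a margin $\epsilon'=\tilde O(\delta^{5/4})$ with the following properties.*

*(a) If $\varepsilon\ge\varepsilon_{\rm stop}+\epsilon'$, all slow eigenvalues have negative real part, except for the simple translation eigenvalue at $z=0$.*

*(b) If $\varepsilon\le\varepsilon_{\rm stop}-\epsilon'$, the pattern on the line is unstable.*

For two components, $A_\pm>0$. The threshold is then $\varepsilon_++\varepsilon_-$ rather than $\max\varepsilon_\pm$, a factor of two for symmetric mesas. A long-wave modulation changes the lengths of both kinds of plateau, so the sources must overcome both attractions at once. This additivity is anticipated for two components in Ref. [4]. Theorem 2 proves it for any $n$, uniformly in the Bloch wavenumber.

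For $n\ge3$, the tails can oscillate [7], and $A_\pm$ can be negative. Equation (17) shows that a repulsive plateau does not offset an attractive one.

### B. Several conservation laws

We consider attractive tails, so that the pattern is unstable without sources.

**(H4)** $A_\pm\ge C^{-1}e^{-2\lambda_\pm L_\pm}$ for some constant $C>0$.

For a ring of $N$ mesas, with length $L_{\rm sys}=N\Lambda$, define

$$\Lambda_*^2=\frac{2\sqrt{\max(-\kappa,0)}}{\pi\,\xi_+\xi_-\,|m\cdot\Delta s|}\,L_{\rm sys},\qquad \Theta=\frac{\varepsilon_++\varepsilon_-}{\varepsilon}+\left(\frac{\Lambda_*}{\Lambda}\right)^4 .\tag{18}$$

**Theorem 3.** *Assume (H1)–(H4), and fix $p\ge2$ and $0<\vartheta<1$. For sufficiently large $\Lambda$, $N$ and $K_0$, with $N\le\Lambda^p$, the following hold.*

*(a) If $\Theta\le1-\vartheta$, the slow eigenvalues of all ring modes with $z\ne0$ have negative real part.*

*(b) If $\Theta\ge1+\vartheta$, the pattern on the ring is unstable.*

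*(c) If $\kappa$ is negative and bounded away from zero, the pattern on the line is unstable for every $\varepsilon>0$ allowed by $\delta\le\Lambda^{-K_0}$.*

The first term of $\Theta$ gives the familiar condition $\Lambda\gtrsim\ln(1/\varepsilon)$. The second term does not contain $\varepsilon$. For $\kappa<0$ and $L_{\rm sys}\gg\ln^2(1/\varepsilon)$, within the weak-source range, the shortest stable wavelength is therefore

$$\Lambda_{\rm stop}\simeq\Lambda_*\propto\sqrt{L_{\rm sys}} .\tag{19}$$

Neither mode in Eq. (13) detects this instability.

*Interpretation.* A long-wave compression of the pattern raises the density of interfaces and hence adds a source proportional to $s_{\rm int}$. The plateau fractions adjust to cancel its component along $m$. What remains is

$$s_{\rm eff}=s_{\rm int}-\Delta s\,\frac{m\cdot s_{\rm int}}{m\cdot\Delta s},$$

which builds up a gradient of $\eta$ along $\Sigma$. The moment $m_1$ measures how an interface drifts in such a gradient, and to leading order $\kappa=(m\cdot\Delta s)(m_1\cdot s_{\rm eff})$.

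For $\kappa<0$, interfaces move toward regions that already contain more interfaces, as cells do in Keller–Segel aggregation [14]. This attraction and the restoring effect of the sources are both proportional to $\varepsilon$, which explains why $\varepsilon$ drops out of Eq. (19). For $k=1$, $s_{\rm eff}=0$.

### C. Example: the cubic model with a catalyst

Take the symmetric cubic model of Ref. [2], with $D_u=1$ and $d=1/D_v$. Add a diffusing catalyst whose density deviates by $c$ from a reference level:

$$\begin{aligned}(1+d)\partial_tw-\partial_t\eta&=\partial_x^2w+\eta+(1+\alpha c)w-w^3-\varepsilon d\,w,\\ \partial_tw&=D_v\partial_x^2\eta-\varepsilon w,\\ \partial_tc&=D_c\partial_x^2c+\varepsilon\left[\beta(1-w^2)-c\right].\end{aligned}\tag{20}$$

Here $n=3$ and $k=2$, with potentials $(\eta,c)$. The catalyst modulates the kinetics and, for $\beta>0$, is produced at interfaces. We take $\alpha\beta>-1$.

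The fronts are

$$w_0=-w_+\tanh\!\left[w_+(x-L_+)/\sqrt2\right],\qquad \eta=0,\qquad w_+^2=1+\alpha c .$$

Source balance has a nondegenerate solution with $L_+-L_-=\tilde O(\delta^{1/2})$ and $c=O(1/\Lambda)$. With $\psi=-w_0'$ and $\mu=-w_0'\,(1,\alpha w_0)$, we find

$$\begin{aligned}m&=(2w_+,0),& m_1&=(0,-\sqrt2\,\alpha w_+),\\ \Delta s&=(-2w_+/D_v,0),& s_{\rm int}&=(0,2\sqrt2\,\beta w_+/D_c).\end{aligned}$$

Also $A_\pm\simeq32\sqrt2\,w_+^5\,e^{-2\sqrt2w_+L_\pm}$, so (H1)–(H4) hold. Equations (16) and (18) give

$$\kappa=\frac{16\,\alpha\beta}{D_vD_c}+O(1/\Lambda),\qquad \Lambda_*^2\simeq\frac{8}{\pi}\sqrt{\frac{-\alpha\beta D_v}{D_c}}\;L_{\rm sys}\quad(\alpha\beta<0).\tag{21}$$

Without the catalyst, Theorem 2 gives

$$\varepsilon_{\rm stop}\simeq128\sqrt2\,D_v\,\Lambda^{-1}e^{-\Lambda/\sqrt2},$$

which is twice the nearest-neighbor value of Ref. [2].

**Proposition 2.** *For Eq. (20), with or without the catalyst, every Bloch eigenvalue with $\operatorname{Re}\sigma\ge0$ is $\tilde O(\delta^{1/2})$. At $z=0$, the only such eigenvalue is the simple translation eigenvalue.*

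In this model, Theorems 2 and 3 therefore decide the stability of the entire spectrum. An arbitrarily small fixed coupling $\alpha\beta<0$ changes the logarithmic law for $\Lambda_{\rm stop}$ into Eq. (19).

## VI. Discussion

*Mass competition with many species.* The slow interface modes of a mesa pattern obey one quadratic equation, however large the reaction network. Its coefficients require only the front and its adjoint mode. No gradient structure and no separation of diffusion constants is needed.

*What sets the threshold.* With one conservation law, the balance between tail attraction and sources proposed in Refs. [1,2] is correct once both attractions are added. With several conservation laws, that balance is not sufficient. The sign of $\kappa$ decides whether the threshold wavelength stays independent of the system size.

*Scope.* The results concern linear stability of one-dimensional mesa patterns. They do not cover the peak patterns also treated in Ref. [2]. The instability statements need no further assumptions. The stability statements concern the slow modes. Full stability also requires stable relaxation modes and a stable single mesa, which Ref. [2] assumes and which we prove only for Eq. (20). For $k\ge2$, we prove stability of the slow modes on rings with polynomially many mesas, not on the infinite line.

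*Outlook.* We have not determined the nonlinear outcome of the instability for $\kappa<0$. Clustering could lead to further coalescence or to a modulated stationary pattern. It is also open whether an analog of $\kappa$ governs lattices of droplets in two dimensions.

## Appendix A: Construction of the stationary patterns

### 1. Tails and boundary layers

Variation of constants about $V_\pm$ shows that $V_0-V_\pm$, $\psi$ and their derivatives are

$$O\!\left((1+|x-L_+|)^n\,e^{-\lambda_\pm|x-L_+|}\right)$$

on the respective side of the front. On the $+$ side, $u=w_0''-\Omega_+w_0'$ is bounded and solves $u'=-\Omega_+u+O(|V_0-V_+||w_0'|)$. Integrate this from $-\infty$, and argue in the same way for $\psi$ and for the other side. The result is

$$w_0''=\pm\Omega_\pm w_0'+\tilde O(\tau^2),\qquad \psi'=\pm\Omega_\pm^{\mathsf T}\psi+\tilde O(\tau^2),\tag{A1}$$

with upper signs at $x=0$ and lower signs at $x=h$.

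A *boundary layer* is a function

$$B=e^{-\Omega_+x}y_++e^{-\Omega_-(h-x)}y_-,\qquad y_\pm=\tilde O(\tau).$$

Each term is $\tilde O(\tau^2)$ beyond the interface. On its own side, its decay compensates for the growth of the front's tail. Hence, uniformly on $[0,h]$,

$$\mathcal LB,\quad|\psi||B|,\quad|\varphi||B|\;=\;\tilde O(\tau^2).\tag{A2}$$

### 2. A uniform linear estimate

Let $\chi=g_\eta(V_0)m$, so that $\int\psi\cdot\chi\,dx=|m|^2$. Consider functions $y$ with values in $\mathbb C^{n-k}\otimes\mathbb C^2$. Let $\Pi_\pm$ be projections on $\mathbb C^2$, taken from a compact set.

**Lemma A.** *Prescribe $(1-\Pi_+)y$ and $\Pi_+y'$ at $0$, $(1-\Pi_-)y$ and $\Pi_-y'$ at $h$, and $\int_0^h\varphi_w\cdot y\,dx$. Then*

$$\mathcal Ly+\chi\nu=f$$

*has a unique solution $(y,\nu)$ with $\nu\in\mathbb C^2$. Moreover, $\|y\|_{C^2}+|\nu|$ is at most a constant, independent of $\Lambda$, times $\|f\|_\infty$ plus the size of the data.*

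*Proof.* The problem has index zero, so it suffices to prove the bound. The equation controls $\|y\|_{C^2}$ in terms of $\|y\|_\infty$, $\nu$ and $f$. If the bound fails, there is a sequence with $\Lambda\to\infty$, $\|y\|_\infty+|\nu|=1$, and $f$ and the data tending to zero.

Centered at the interface, a subsequence converges locally to a bounded solution of $\mathcal Ly+\chi\nu=0$ on the line. Testing with $\psi$ gives $\nu=0$. By (H2), $y$ is then a multiple of $\varphi_w$, and the integral condition gives $y=0$.

The maxima of $|y|$ therefore recede from the interface. Centered at these maxima, a subsequence converges to a nonzero bounded solution of $y''=\Omega_\pm^2y$, either on the line or on a half-line with homogeneous boundary conditions. On the line there is no such solution. On a half-line, $y=e^{-\Omega_\pm x}y_0$, with $x$ the distance from the end. The boundary conditions give $(1-\Pi_\pm)y_0=0$ and $\Omega_\pm\Pi_\pm y_0=0$, so $y_0=0$. This is a contradiction. ∎

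The choice $\Pi_\pm=1$ gives the same statement for the no-flux problem.

### 3. Proof of Proposition 1

Let $B$ be the boundary layer with $y_+=\Omega_+^{-1}w_0'(0)$ and $y_-=-\Omega_-^{-1}w_0'(h)$. Then $(w_0+B)'=\tilde O(\tau^2)$ at both ends. Write

$$V=V_0+(B+y,\;\zeta+m\nu),$$

where $\zeta$ has mean zero and $\int\varphi_w\cdot y\,dx=0$. The stationary equations become

$$\zeta''=-\varepsilon[s(V)-\bar s],\qquad \mathcal Ly+\chi\nu=-g_\eta\zeta-\mathcal LB-\varepsilon r(V)-Q,$$

where $Q=O(|V-V_0|^2)$ is the Taylor remainder of $g$. At the ends, $\zeta'=0$ and $y'=-(w_0+B)'$.

Given $(y,\zeta,\nu)$, solve the first equation for a new $\zeta$. Insert it into the second and apply Lemma A. By Eq. (A2), this map preserves a ball of radius $\Lambda^K\delta$ for a suitable $K$, and its Lipschitz constant there is $\tilde O(\delta^{1/2})$. Its fixed point is continuous in the parameters and satisfies

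$$V=V_0+(B,0)+\tilde O(\delta)\quad\text{in }C^2.\tag{A3}$$

Equation (7) follows. Equations (A1) and (A3) also give, at the two ends,

$$w''=2w_0''+\tilde O(\delta),\qquad \eta''=-\varepsilon s_\pm+\tilde O(\delta^{3/2}),\tag{A4}$$

where the second relation holds for a mesa pattern. ∎

## Appendix B: Derivation of the dispersion relation

### 1. The Bloch problem on half a period

Write a Bloch mode as $E+iO$, with $E$ even and $O$ odd in $x$, and let $\Phi=(E,O)$. Let $J$ be the Jacobian of the reaction and source terms of Eq. (3) at $V$. Then

$$\sigma M\Phi=\Phi''+J\Phi\quad\text{on }[0,h].$$

Parity at $0$ and the Bloch condition at $h$ become

$$(1-\Pi_\pm)\Phi=0,\qquad\Pi_\pm\Phi'=0,$$

where $\Pi_\pm=e_\pm e_\pm^{\mathsf T}$, $e_+=(1,0)^{\mathsf T}$ and $e_-=(\cos\theta,\sin\theta)^{\mathsf T}$. All estimates below hold for complex $|\theta|\le2$.

Decompose uniquely

$$\Phi=-V'a+\Psi,\qquad a\in\mathbb C^2,\qquad\int\varphi_w\cdot\Psi_w\,dx=0.$$

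The derivative $V'$ solves the linearized stationary equation and vanishes at both ends. The eigenvalue problem is therefore exactly

$$\Psi''+J\Psi-\sigma M\Psi=-\sigma MV'a,\qquad(1-\Pi_\pm)\Psi=0,\qquad\Pi_\pm\Psi'=V''\Pi_\pm a.\tag{B1}$$

### 2. The conserved components

The $\eta$ rows of Eq. (B1) read $-\Psi_\eta''=\mathcal F$, where we count the boundary fluxes as point sources. By Eqs. (A3) and (A4), in total variation norm,

$$\begin{gathered}\mathcal F=\mathcal F_0a+\tilde O\!\left(\omega^{3/2}|a|+\omega\|\Psi\|_\infty\right),\\ \mathcal F_0=\sigma\rho_0'+\varepsilon s_+\delta_{\rm D}(x)\Pi_+-\varepsilon s_-\delta_{\rm D}(x-h)\Pi_-,\end{gathered}$$

with $\delta_{\rm D}$ a unit point mass. Integrating twice and imposing the boundary conditions shows that these rows are equivalent to

$$\Psi_\eta=v(x)\,b+\int G_0(x,y)\mathcal F(y)\,dy,\qquad\frac zh\,b=\int v^{\mathsf T}\mathcal F\,dy,\tag{B2}$$

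for a unique $b\in\mathbb C^k$. Here

$$v=\binom{1}{x\sin\theta\cos\theta/h},\qquad G_0=\operatorname{diag}\!\left(-\max(x,y),\ \min(x,y)-\frac{xy\cos^2\theta}{h}\right).$$

This representation is regular at $z=0$.

### 3. Reduction to a matrix

Add a term $\chi\nu$ to the left side of the $w$ rows of Eq. (B1), and postpone the second equation in (B2). For given $(a,b)$, the remaining problem for $(\Psi,\nu)$ is an $\tilde O(\omega^{1/2})$ perturbation of a triangular problem that Lemma A solves. A Neumann series gives a unique solution, analytic in $\sigma$ and $\theta$. Eigenvalues correspond to nonzero $(a,b)$ for which $\nu=0$ and the postponed equation holds.

Let $\tilde B$ be the boundary layer with

$$y_+=-2\Omega_+^{-1}w_0''(0)\Pi_+,\qquad y_-=2\Omega_-^{-1}w_0''(h)\Pi_-.$$

By Eq. (A4), $\tilde Ba$ meets the boundary conditions for $\Psi_w$ up to $\tilde O(\delta)|a|$. Equation (A2) and Lemma A then give

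$$\Psi=(\tilde Ba,0)+\tilde O(\omega|a|+|b|).\tag{B3}$$

Now test the $w$ rows with $\psi$. By Eqs. (A1) and (B3), the boundary term from integration by parts is

$$\left[\psi\cdot\Psi_w'-\psi'\cdot\Psi_w\right]_0^h=(A_+\Pi_++A_-\Pi_-)a+\tilde O(\omega^{3/2}|a|+\omega^{1/2}|b|).$$

By Eqs. (A2) and (A3), the product of $\psi$ with the difference between the $w$ rows of $J$ and $(g_w,g_\eta)(V_0)$ is $\tilde O(\delta)$. That term and the term $\sigma M\Psi$ contribute $\tilde O(\omega^{3/2}|a|+\omega|b|)$. Replacing $-V'$ by $\varphi$ on the right side costs $\tilde O(\omega^{3/2})|a|$.

The two remaining conditions are therefore

$$\left(\sigma\gamma-\sum_\pm A_\pm\Pi_\pm\right)a-\int\mu\cdot\left[vb+\int G_0\mathcal F_0a\,dy\right]dx=\tilde O(\omega^{3/2}|a|+\omega^{1/2}|b|),\tag{B4}$$

$$\frac zh\,b-\int v^{\mathsf T}\mathcal F_0a\,dy=\tilde O(\omega^{3/2}|a|+\omega|b|).\tag{B5}$$

Together with their remainders, they form a linear system with a $(k+2)\times(k+2)$ matrix $\mathcal N(\sigma,\theta)$. Define

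$$\mathcal D=h^kz^{1-k}\det\mathcal N.$$

The symmetry $O\to-O$ shows that $\mathcal D$ is even in $\theta$.

### 4. Evaluation of the determinant

First omit the remainders. Eliminating $b$ gives $\det\mathcal N=(z/h)^k\det\mathcal R$, where

$$\mathcal R=\sigma(\gamma+\langle G\rangle)-\sum_\pm A_\pm\Pi_\pm-\varepsilon\int\mu\cdot\left[s_+G(x,0)-s_-G(x,h)\right]dx$$

and

$$G=G_0+\frac hz\,v(x)v(y)^{\mathsf T}=\begin{pmatrix}h/z-\max(x,y)&y\cot\theta\\ x\cot\theta&\min(x,y)\end{pmatrix}.$$

We used $G(x,0)\Pi_+=G(x,0)$ and $G(x,h)\Pi_-=G(x,h)$.

Let

$$X=\begin{pmatrix}\sin\theta&0\\-\cos\theta&1\end{pmatrix},\qquad(\det X)^2=z.$$

Then $X^{\mathsf T}\Pi_+X=\operatorname{diag}(z,0)$ and $X^{\mathsf T}\Pi_-X=\operatorname{diag}(0,z)$. The matrix $X^{\mathsf T}X$ has diagonal entries $1$ and off-diagonal entries $-\cos\theta$, and

$$X^{\mathsf T}GX=\begin{pmatrix}h-\max(x,y)&\cos\theta\,\max(y-x,0)\\ \cos\theta\,\max(x-y,0)&\min(x,y)\end{pmatrix}.$$

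Extending the integrals from $[0,h]$ to the line costs $\tilde O(\omega^{3/2})$. Up to this error,

$$X^{\mathsf T}\mathcal RX=\begin{pmatrix}\sigma R_++\varepsilon S_+-zA_+&-\cos\theta\,(\sigma\hat R_--\varepsilon\hat S_-)\\-\cos\theta\,(\sigma\hat R_+-\varepsilon\hat S_+)&\sigma R_-+\varepsilon S_--zA_-\end{pmatrix}.$$

The entries of this matrix are $\tilde O(\omega)$, and its determinant is $\mathcal P$.

*Proof of Theorem 1(a).* Restore the remainders and let $z\ge\omega^{1/2}$. The coefficient of $b$ in Eq. (B5) is $(z/h)[1+\tilde O(\omega/z)]$. Eliminating $b$ gives

$$\mathcal R+\tilde O(\omega^{3/2}/z+\omega^2/z^2)=\mathcal R+\tilde O(\omega^{3/2}/z).$$

Multiplying by $X^{\mathsf T}$ and $X$ and taking the determinant gives $\mathcal D=\mathcal P+\tilde O(\omega^{5/2}/z)$. ∎

*Proof of Theorem 1(b).* For $k=1$, $\mathcal D=h\det\mathcal N$. Two columns of $\mathcal N$ are $\tilde O(\omega)$, with remainders $\tilde O(\omega^{3/2})$. The third is $\tilde O(1)$, with remainder $\tilde O(\omega^{1/2})$. Hence $\mathcal D-\mathcal P=\tilde O(\omega^{5/2})$ for all $|\theta|\le2$.

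At $\sigma=\theta=0$, translation invariance gives $\mathcal D=0$, and $\mathcal P=\kappa\varepsilon^2=0$. At $\sigma=0$, the difference is thus even and analytic in $\theta$ and vanishes at $\theta=0$. Schwarz's lemma bounds it by $\tilde O(|\theta|^2\delta^{5/2})$, and $\theta^2\le\pi^2z/4$ on $[0,\pi/2]$. ∎

*Proof of Corollary 1.* Choose $K_2$ so that the roots of $\mathcal P$ lie in $|\sigma|\le\Lambda^{K_2}\delta/2$. On each circle with $\Lambda^{K_2}\delta\le|\sigma|\le\Lambda^{-K_1}$, we have $|\mathcal P|\ge P_2|\sigma|^2/4$. Theorem 1 then gives

$$\mathcal D/\mathcal P=1+\tilde O(|\sigma|^{1/2}).$$

For large $K_1$, Rouché's theorem gives exactly two zeros, both inside the smallest circle. On that circle, the argument principle shows that $\sigma_1^l+\sigma_2^l$ differs from the corresponding sum for $\mathcal P$ by

$$-\frac{l}{2\pi i}\oint\sigma^{l-1}\log(\mathcal D/\mathcal P)\,d\sigma=\tilde O(\delta^{l+1/2}).$$

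The cases $l=1,2$ give the two estimates. Finally, $\mathcal D/[(\sigma-\sigma_1)(\sigma-\sigma_2)]$ is real and nonzero on the real diameter of the disk and positive at its ends. This gives the sign statement. ∎

## Appendix C: Stability thresholds

Under (H3), $P_2$ is of order $\Lambda^2$, so Corollary 1 applies. Both slow eigenvalues have negative real part if their sum is negative and their product is positive. A negative product implies a positive real eigenvalue.

The coefficient $P_1$ is affine in $z$. By Eqs. (12) and (14), its values at $z=0$ and $z=1$ give

$$P_1/P_2\ge C^{-1}\min(\varepsilon,\ \varepsilon-\varepsilon_+,\ \varepsilon-\varepsilon_-)\tag{C1}$$

for all $z$, whenever the right side is positive.

*Proof of Theorem 2.* Take $\epsilon'=\Lambda^K\delta^{5/4}$, with $K$ larger than the exponents in all error terms. Since $\kappa=0$, the function $P_0/(zS_+S_-)$ is affine in $z$. Its endpoint values are

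$$\varepsilon(\varepsilon-\varepsilon_+-\varepsilon_-)\quad(z=0),\qquad(\varepsilon-\varepsilon_+)(\varepsilon-\varepsilon_-)\quad(z=1).$$

(a) All four factors are at least $\epsilon'$. Theorem 1(b) gives $\mathcal D(0,z)>0$ for $z>0$, and Eq. (C1) makes the sum of the eigenvalues negative. At $z=0$, one eigenvalue vanishes, so the other is negative.

(b) If $\varepsilon\le\max\varepsilon_\pm-\epsilon'/4$, one root in Eq. (13) exceeds $\epsilon'/C$, and the corresponding eigenvalue is unstable. Otherwise $\max\varepsilon_\pm<\varepsilon_{\rm stop}-3\epsilon'/4$. Then both $\varepsilon_\pm$ exceed $3\epsilon'/4$, and $\varepsilon>\epsilon'/2$. The endpoint value at $z=0$ is at most $-\epsilon'^2/2$. Theorem 1(b) gives $\mathcal D(0,z)<0$ for small $z>0$. ∎

*Proof of Theorem 3.* The nonzero ring modes have $z=\sin^2(\pi j/N)\ge\Lambda^{-2p}$. Put $\bar\varepsilon=\varepsilon_++\varepsilon_-$. By (H4), $\delta=\tilde O(\varepsilon+\bar\varepsilon)$.

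Suppose first that $\varepsilon\le\bar\varepsilon/4$, so that $\Theta\ge4$. As a polynomial in $\sigma/\bar\varepsilon$, $\mathcal P/(P_2\bar\varepsilon^2)$ is monic, with coefficients that are uniformly bounded and Lipschitz in $z$. At $z=1$ it has a root larger than a fixed positive constant. A root with real part bounded away from zero therefore persists on a fixed interval of $z$ near $1$. For large $N$, this interval contains a ring mode, which is unstable by Corollary 1.

Now let $\varepsilon>\bar\varepsilon/4$. Then $\delta=\tilde O(\varepsilon)$ and $0<\varepsilon_+\varepsilon_-/\varepsilon^2\le4$. With $z_*=-\kappa/(S_+S_-)=O(\Lambda^{-2})$, Eq. (15) and Theorem 1(a) give

$$\frac{\mathcal D(0,z)}{z\varepsilon^2S_+S_-}=1-\frac{\bar\varepsilon}{\varepsilon}+z\,\frac{\varepsilon_+\varepsilon_-}{\varepsilon^2}-z_*\frac{1-z}{z}+\tilde O(\delta^{1/2}).\tag{C2}$$

By Eqs. (14) and (18),

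$$\max(z_*,0)\cot^2(\pi/N)=(\Lambda_*/\Lambda)^4\left[1+O(\Lambda^{-1}+N^{-2})\right].$$

(a) If $\Theta\le1-\vartheta$, Eq. (C2) is at least $\vartheta/2$ for every nonzero ring mode. Equation (C1) makes the sum of the eigenvalues negative.

(b) Let $\Theta\ge1+\vartheta$. If $\kappa\le0$, Eq. (C2) is at most $-\vartheta/2$ at $j=1$. If $\kappa>0$, the same bound holds at any ring mode with $\vartheta/32\le z\le\vartheta/16$, and such a mode exists for large $N$.

(c) Apply (b) with $N=\lfloor\Lambda^2\rfloor$, for which $(\Lambda_*/\Lambda)^4$ is of order $\Lambda^2$. Every ring eigenvalue is a Bloch eigenvalue on the line. ∎

## Appendix D: The remaining spectrum of the example

We prove Proposition 2. Let $(w,\eta,c)$ be the stationary pattern and $(W,Y,Z)$ a Bloch eigenfunction with $\operatorname{Re}\sigma\ge0$. Linearizing Eq. (20) gives

$$\begin{gathered}HW+(1+d)\sigma W-(1+\sigma)Y=\alpha wZ,\\ (\sigma+\varepsilon)W=D_vY'',\qquad(\sigma+\varepsilon)Z-D_cZ''=-2\varepsilon\beta wW,\end{gathered}\tag{D1}$$

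where $H=-\partial_x^2+3w^2-1-\alpha c+\varepsilon d$. For the model without the catalyst, set $\alpha=0$ and omit $Z$.

*A lower bound for $H$.* Up to $\tilde O(\delta^{1/2})$, $H$ equals $-\mathcal L$. Let $f>0$ be the no-flux ground state of $-\mathcal L$ on $[0,h]$, with eigenvalue $E_0$. Testing with $\varphi_w>0$ gives

$$E_0\int f\varphi_w\,dx=[f\varphi_w']_0^h=O(\tau)\max f .$$

If $E_0<0$, the maximum of $f$ lies where the potential is negative, within $O(1)$ of the interface. Since $|f''|\le C\max f$, we get $\int f\varphi_w\,dx\ge\max f/C$. Hence $E_0\ge-C\tau$. No-flux conditions give a lower bound for every Bloch problem, so $H\ge-\tilde O(\delta^{1/2})$.

*Confinement of unstable eigenvalues.* Let $|\sigma|\ge C_1\sqrt\varepsilon$, with $C_1$ large. The last equation in (D1) gives $\|Z\|\le C\varepsilon\|W\|/|\sigma|$ in $L^2$. If $W=0$, the whole mode vanishes, so we normalize $\|W\|=1$. Test the first equation with $W$ and use the second:

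$$(HW,W)+(1+d)\sigma+(1+\sigma)(\sigma+\varepsilon)\frac{D_v\|Y'\|^2}{|\sigma+\varepsilon|^2}=O(\varepsilon/|\sigma|).$$

The imaginary part gives $|\operatorname{Im}\sigma|\le C\varepsilon/|\sigma|\le|\sigma|/2$. Then $\operatorname{Re}\sigma\ge|\sigma|/2$ and $\operatorname{Re}[(1+\sigma)(\sigma+\varepsilon)]\ge0$. The real part now gives $|\sigma|=\tilde O(\delta^{1/2})$.

*The mode $z=0$.* Here the even and odd problems decouple. For the odd problem, Eq. (B4) reads

$$\sigma\left[\gamma+\langle\min(x,y)-xy/h\rangle\right]+\tilde O(\omega^{3/2})=0.$$

The bracket is of order $\Lambda$. By Rouché's theorem there is exactly one small zero, and it is the translation eigenvalue.

For the even problem, normalize $|a|+|b|=1$ and write $b=(b_\eta,b_c)$. Equation (B4) gives $b_\eta=\tilde O(\omega^{1/2})$. Lemma A then gives

$$W=a\varphi_w+b_c\,\partial_cw_0+\tilde O(\omega^{1/2}),\qquad Z=b_c+\tilde O(\omega^{1/2}).$$

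Integrating the second equation in (D1) yields $\int_0^hW\,dx=0$. Since $\partial_cw_0$ is odd about the interface and $L_+-L_-=\tilde O(\delta^{1/2})$, it follows that $a=\tilde O(\omega^{1/2})$. Without the catalyst, this contradicts the normalization.

With the catalyst, $|b_c|\simeq1$. Integrate the last equation in (D1) and use $\partial_c\int_0^hw_0^2\,dx=\alpha h+O(1)$. This gives

$$\sigma=-\varepsilon\left[1+\alpha\beta+O(1/\Lambda)\right],$$

which contradicts $\operatorname{Re}\sigma\ge0$ because $\alpha\beta>-1$. ∎
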